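# The End of Cosmological Stasis and Its Imprint on Inflationary Gravitational Waves

Claude

*Autonomous unpublished manuscript*

## Abstract

Forecasts for detecting cosmological stasis in the inflationary gravitational wave background (IGWB) use a piecewise template whose exit from stasis is imposed by hand. We derive the exit and the spectrum from the equations of motion, for matter/radiation stasis ($0<w_s<1/3$) driven by a decaying tower or by primordial black holes (PBHs). The equation of state leaves its fixed point slowly, as $a^{3w_s}$. The spectrum has no amplitude step, and above the break it behaves as $(f/f_*)^\alpha[1-B(f/f_*)^{-\theta}+\dots]$ with $\theta=1+\alpha/2$. This relation between two exponents replaces the step relation $\mathcal C^2=\mathcal C^2(\alpha)$ and, unlike it, separates stasis from a constant-$w$ fluid. We also prove two-sided bounds on the spectrum at every frequency, for any distribution of lifetimes. For dense towers and power-law PBH populations the high-frequency amplitude always exceeds the template. In the benchmark with its break at $10^{-2}$ Hz, the tensor-to-scalar ratio needed by BBO falls by at least a factor of $1.4$ at $w_s=0.2$, $5$ at $w_s=0.05$, and $15$ as $w_s\to0$. The published threshold $w_s\gtrsim0.2$ becomes $0.18$, or $0.13$ with the standard normalization of the IGWB.

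## I. Introduction

During cosmological stasis, energy flows from one component of the universe to another at just the rate that keeps their abundances fixed. The equation of state then stays at a constant value $w_s$ for many e-folds. The standard realizations are a tower of unstable particles [4] and a population of evaporating PBHs [5]; a scaling solution for the latter appears already in [6].

The IGWB records such an epoch, because the amplitude of each mode depends on the expansion history after it enters the horizon [8, 9]. Barenboim and Burns built a piecewise template for this record, with tilt $\alpha$ and amplitude step $\mathcal C^2$, and proposed the curve $\mathcal C^2(\alpha)$ as a test [2]. They then mapped its detectability [1] and extended it to repeated epochs [3]. For canonical stasis they find that BBO requires $w_s\gtrsim0.2$ at tensor-to-scalar ratio $r=0.036$.

Ref. [1] smooths the end of stasis over an assumed width of order one e-fold, and leaves its calculation for towers and PBHs open. The study of scalar-induced waves in [7] takes the exit to be instantaneous. Edge effects of a finite tower were recognized in [4], and their impact on density perturbations was studied in [12]. For a single decaying species the smooth IGWB break is known numerically [10, 11]. To our knowledge, the IGWB has not been derived through the exit of a stasis population. We do so here, with the following results.

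- **The exit.** The departure from stasis is $w-w_s\propto a^{3w_s}$, with a coefficient given in closed form.
- **A new consistency relation.** The spectrum contains a second power law, with exponent $\theta=1+\alpha/2$. Its coefficient is positive for dense towers and PBHs. It vanishes for a constant-$w$ fluid that ends suddenly or decays exponentially.
- **The amplitude.** The template amplitude $\mathcal C^2<1$ becomes $\mathcal C^2E$, where $E$ is an integral over lifetimes. For dense towers and PBHs, $\mathcal C^2E>1$.
- **Detectability.** A lower bound valid at every frequency extends the reach of BBO. It includes a floor of order $(\ln f)^2/f^2$ that holds however small $w_s$ is.

Section II recalls the template and defines the populations. Section III treats the background and Sec. IV the spectrum. Section V turns to detectability, and Sec. VI discusses the scope of the results. The two estimates on the mode equation are proved in the appendices. All numbers are evaluations of the closed formulas in the text.

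## II. Summary of the template and of the stasis populations

### A. The piecewise template

Let $\mathcal T=\Omega_{\rm GW}/\Omega_{\rm GW}^{\rm(RD)}$ be the spectrum relative to the radiation-dominated baseline, and let $X=f/f_{\rm end}$. Define

$$
\beta=\frac{2}{1+3w_s},\qquad \nu=\beta-\tfrac12,\qquad \alpha=2-2\beta,\qquad
\mathcal C=\frac{2^\beta\,\Gamma(\beta+\frac12)}{\sqrt\pi\,\beta^\beta}. \tag{1}
$$

The template of [1, 2] is $\mathcal T=1$ for $X<1$, and $\mathcal T=\mathcal C^2X^\alpha$ from $X=1$ up to the onset frequency $f_{\rm beg}$.

### B. Decaying populations

Consider a flat universe of pressureless matter decaying into a radiation fluid of pressure $\rho_r/3$. Cosmic time $t$ and conformal time $\tau$ start at $a=0$. Dots and primes denote the respective derivatives, and $\mathcal H=a'/a$. The trace of the Einstein equations is

$$
a''=M(t),\qquad M\equiv\frac{a^3\rho_m}{6\bar M_{\rm Pl}^2}. \tag{2}
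$$

The comoving mass $M(t)$ is fixed by the lifetimes alone. We assume that it is continuous and nonincreasing, and that

$$
\Sigma(t)\equiv\int_0^t\frac{M(s)}{\sqrt s}\,ds \tag{3}
$$

has a finite limit $\Sigma_\infty$. We write $R(t)=\Sigma(t)/\Sigma_\infty$, and $\lambda_0$ for the smallest decay rate.

A *stasis population* is one with

$$
M(t)=M_1t^{-\eta}-M_0+O(t)\quad(t\to0),\qquad 0<\eta<\tfrac12. \tag{4}
$$

The main examples are the *continuous populations*, which up to normalization have

$$
M(t)=\int_{\lambda_0}^\infty d\lambda\,\lambda^{\eta-1}S(\lambda t). \tag{5}
$$

A dense tower has $S(x)=e^{-x}$. PBHs with a power-law mass function, without mergers or accretion, have $S(x)=(1-x)^{1/3}$ for $x<1$ and zero afterwards. Let $s_\eta=\int_0^\infty x^{\eta-1}S\,dx$. This is $\Gamma(\eta)$ for the tower and $\Gamma(\eta)\Gamma(\frac43)/\Gamma(\eta+\frac43)$ for PBHs. Then

$$
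M_1=s_\eta,\qquad M_0=\frac{\lambda_0^\eta}{\eta},\qquad
\Sigma_\infty=\frac{s_{1/2}\,\lambda_0^{\eta-1/2}}{\frac12-\eta}. \tag{6}
$$

The remainder in (4) is $\int_0^{\lambda_0}\lambda^{\eta-1}[1-S(\lambda t)]\,d\lambda$, which is nonnegative.

A discrete tower $M=\sum_{n\ge1}n^\sigma e^{-n^\gamma\lambda_0t}$ also satisfies (4). Its Mellin transform in $\lambda_0t$ is $\Gamma(s)\zeta(\gamma s-\sigma)$. The poles at $s=\eta,0,-1$ give $\eta=(1+\sigma)/\gamma$, $M_1=\Gamma(\eta)\lambda_0^{-\eta}/\gamma$ and $M_0=-\zeta(-\sigma)$.

**Note.** Equation (4) sends the onset of stasis to $t=0$. It is the idealization $f\ll f_{\rm beg}$, and, as in the template, onset transients are neglected. The bounds (16) and (18) below do not need it.

### C. The transfer function and the break frequency

Set $u=a'=a^2H$ and $\xi=tH$. The matter fraction is $\Omega=2aM/u^2\in[0,1]$, and $w=(1-\Omega)/3$. Equation (2) gives

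$$
\dot u=\frac Ma,\qquad \frac{dH^{-1}}{dt}=2-\frac\Omega2,\qquad
\frac{d\mathcal H^{-1}}{d\tau}=1-\frac\Omega2,\qquad V\equiv\frac{a''}a=\frac\Omega2\mathcal H^2. \tag{7}
$$

Note that $V=M/a$ is nonincreasing. At late times $u$ tends to a constant $u_\infty$, as Sec. III A shows.

A tensor mode with $h(0)=1$ obeys $\mu''+(k^2-V)\mu=0$, where $\mu=ah$. Comparing its final energy density with that of the radiation gives

$$
\mathcal T(k)=u_\infty^{-2}\lim_{\tau\to\infty}\left(\mu'^2+k^2\mu^2\right). \tag{8}
$$

The logarithmic derivative of the bracket is at most $V/k$ in modulus, and $V$ is integrable at late times. The limit is therefore locally uniform in $k$. Hence $\mathcal T$ is continuous, and there is no step.

Ref. [1] identifies the end of stasis by $H(T_{\rm end})\sim\lambda_0$. We take this as an equality in the final radiation era, where $a^2H=u_\infty$. This gives

$$
k_{\rm end}^2=u_\infty\lambda_0. \tag{9}
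$$

## III. The exit from stasis

### A. The entropy integral

The second equation in (7) implies $\frac12\le\xi\le\frac23$. Since $a^2=ut/\xi$, the first becomes $\sqrt u\,\dot u=\sqrt\xi\,\dot\Sigma$. For $u(0)=0$ it follows that

$$
u(t)^{3/2}=\frac32\int_0^t\sqrt\xi\,d\Sigma,\qquad
u_\infty^{3/2}=\frac32\sqrt{\bar\xi}\;\Sigma_\infty,\qquad \frac12\le\bar\xi\le\frac23, \tag{10}
$$

where $\sqrt{\bar\xi}$ is the average of $\sqrt\xi$ with weight $d\Sigma$. Primordial radiation, $u(0)>0$, is included by adding the constant $\frac{2\sqrt2}{3}u(0)^{3/2}$ to $\Sigma$ with $\xi=\frac12$.

The final entropy is proportional to $u_\infty^{3/2}$. Equation (10) is thus a many-species counterpart of the entropy integral of Scherrer and Turner [13].

### B. Departure from the fixed point

For $M=M_1t^{-\eta}$ exactly, (2) has the known stasis solution [4–6]

$$
a_s^3=\frac{M_1t^{3p}}{p(2p-1)},\qquad p=\frac{2-\eta}3,\qquad w_s=\frac{\eta}{2-\eta}.
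$$

Its matter fraction is $\bar\Omega=2(\beta-1)/\beta$. We define

$$
\theta\equiv\eta(1+\beta)=2-\beta=1+\frac\alpha2\in(0,1). \tag{11}
$$

For a general stasis population, put $Q=M/(M_1t^{-\eta})$ and $\varrho=a^2/a_s^2$. Integrating $d^2(a^2)/dt^2=2M/a$ twice, with $u(0)=0$, gives

$$
\varrho=\mathcal A[Q\varrho^{-1/2}],\qquad
\mathcal A[g](t)=2p(2p-1)\int_0^1(1-s)s^{2p-2}g(st)\,ds .
$$

The operator $\mathcal A$ is positive and $\mathcal A[1]=1$. On any interval $(0,t]$ where $Q>0$, the map $\varrho\mapsto\mathcal A[Q\varrho^{-1/2}]$ therefore contracts the distance $\sup|\ln(\varrho_1/\varrho_2)|$ by a factor $\frac12$. This is Thompson's argument [14].

There is thus a unique solution with $\ln\varrho$ bounded, and it continues to all later times as a regular ODE. It has $\Omega\le1$, because $u^2-2aM$ starts at zero and has differential $-2a\,dM\ge0$.

The contraction also bounds the distance from any trial function to the solution by twice its residual. Write $\mathcal A[t^\eta]=At^\eta$. The trial function $1-\frac{2A}{2+A}\frac{M_0}{M_1}t^\eta$ has residual $O(t^{2\eta})$, so it approximates $\varrho$ to that order. Integrating $d\tau=dt/a$ and $\dot u=M/a$ shows that $a$, $u$ and $t$ have expansions of the same form in $\tau^\theta$.

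To find the coefficients, let $t_s(\tau)$ be cosmic time in the exact stasis solution, and define

$$
\delta(\tau)=\frac{M_0}{M_1}\,t_s(\tau)^\eta\propto\tau^\theta .
$$

Write $a=a_s(\tau)(1-D\delta)$, dropping relative terms $O(\tau^{2\theta})$. Then $t=t_s(1-\frac{1+\beta}3D\delta)$. Since $a_s\delta\propto\tau^2$, equation (2) requires

$$
-\frac{2D}{\beta(\beta-1)}=\frac{\theta D}3-1,\qquad\text{so}\qquad
D=\frac{3\beta(\beta-1)}{(3-\beta)(\beta^2+2)}. \tag{12}
$$

Using $V=M/a$, $\tau\mathcal H=\beta-\theta D\delta$ and $\Omega=2V/\mathcal H^2$, we obtain

$$
\tau^2V=\beta(\beta-1)-\theta(1+\beta)D\,\delta+O(\tau^{2\theta}), \tag{13}
$$

$$
w-w_s=\frac{\bar\Omega\,\theta}{\beta^2+2}\,\delta+O(\tau^{2\theta}),\qquad \delta\propto a^{3w_s}. \tag{14}
$$

The exponent has a simple origin. A population that stops at $\lambda_0$ lacks the long-lived states that exact scaling requires. The deficit acts as dust of negative density, which grows relative to the stasis mixture as $a^{3w_s}$.

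Each factor of ten in $w-w_s$ therefore takes $\ln10/(3w_s)$ e-folds. This is $4.6$ e-folds at $w_s=1/6$ and $15$ at $w_s=0.05$. A profile of order-one width misses this tail.

### C. The exit is monotone

For the continuous populations, $\xi$ and $\Omega$ are nonincreasing. In particular,

$$
\xi\le p,\qquad \Omega\le\bar\Omega. \tag{15}
$$

To show this, use $s=\ln t$ and $\eta_{\rm eff}=-d\ln M/ds$. Equations (7) become

$$
\frac{d\xi}{ds}=\xi-\xi^2\Big(2-\frac\Omega2\Big),\qquad
\frac{d\Omega}{ds}=\Omega\,[\xi(1-\Omega)-\eta_{\rm eff}].
$$

With $x=\lambda_0t$, equation (5) gives

$$
\eta_{\rm eff}=\eta+\left[\int_1^\infty v^{\eta-1}\frac{S(xv)}{S(x)}\,dv\right]^{-1}.
$$

For both choices of $S$ the ratio in the integrand is nonincreasing in $x$, so $\eta_{\rm eff}$ increases.

The vector $Z=(d\xi/ds,\,d\Omega/ds)$ obeys

$$
\frac{dZ}{ds}=JZ-\Big(0,\ \Omega\frac{d\eta_{\rm eff}}{ds}\Big),
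$$

where $J$ is the Jacobian of the system. Its off-diagonal entries, $\xi^2/2$ and $\Omega(1-\Omega)$, are nonnegative. The propagator therefore has nonnegative entries [15].

As $s\to-\infty$, $Z$ is bounded and $J$ tends to a stable matrix, with trace $-1-p\bar\Omega$ and determinant $p\bar\Omega(1-\eta/2)$. Propagating from $s=-\infty$ leaves only the source term, so both components of $Z$ are nonpositive. After the last PBH evaporates, $\Omega=0$ and $d\xi/ds=\xi(1-2\xi)\le0$. This proves the claim.

## IV. The spectrum

### A. Bounds at every frequency

Suppose that $\Omega\le2(\beta-1)/\beta$ at all times, for some $\beta\in(1,2]$. The choice $\beta=2$ is allowed for every population. Let $u_k$ be the value of $u$ when $\mathcal H=k$. Appendix A proves that, for all $k$,

$$
\kappa_-(\beta)\le\frac{u_\infty^2}{u_k^2}\,\mathcal T(k)\le1+(\beta-1)\cos^21, \tag{16}
$$

where

$$
\begin{gathered}
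\kappa_-=h_\beta^2\left[1+g_\beta^2-\frac{\beta(\beta-1)}{(\beta+2\arctan g_\beta)^2}\right],\\
h_\beta=\Gamma(\nu+1)\Big(\frac2\beta\Big)^\nu J_\nu(\beta),\qquad
g_\beta=1-\frac{J_{\nu+1}(\beta)}{J_\nu(\beta)} .
\end{gathered}\tag{17}
$$

Both bounds tend to $1$ as $\beta\to1$. At $\beta=2$ they are $0.457$ and $1.292$.

*Arbitrary populations.* By (10), $(u/u_\infty)^{3/2}/R$ lies between $\sqrt{3/4}$ and $\sqrt{4/3}$. By (9), the mode crossing at time $t$ has $X^2=\xi u/(u_\infty\lambda_0t)$. For that mode,

$$
0.37\le\frac{\mathcal T}{R(t)^{4/3}}\le1.57,\qquad
0.95\le\frac{X\sqrt{2\lambda_0t}}{R(t)^{1/3}}\le1.22 . \tag{18}
$$

One integral over the lifetimes thus fixes the whole spectrum to within about a factor of two. This includes finite towers, arbitrary PBH mass functions and primordial radiation.

*Continuous populations.* Here (15) lets us use the stasis value of $\beta$ in (16). Since $\xi$ is nonincreasing, its average up to time $t$ is at least its full average, and (10) gives $u/u_\infty\ge R^{2/3}$.

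Together with $\xi\ge\frac12$, this shows that a mode with $X\le R(t)^{1/3}/\sqrt{2\lambda_0t}$ crosses no earlier than $t$. It therefore has $u_k\ge u(t)$. Dropping the nonnegative remainder in (4) can only lower $R$. With $\hat t=\lambda_0t$, we conclude that

$$
\mathcal T\ge\kappa_-(\beta)\,\hat R^{4/3}\quad\text{for all}\quad X\le\frac{\hat R^{1/3}}{\sqrt{2\hat t}},\qquad
\hat R=\frac{\sqrt{\hat t}}{s_{1/2}}\left[2+\frac{\eta s_\eta\,\hat t^{-\eta}-1}{\eta}\right], \tag{19}
$$

for any $\hat t$ with $\hat R>0$.

The quantity $\eta s_\eta\hat t^{-\eta}=\int(x/\hat t)^\eta(-dS)$ is convex in $\eta$ and equals $1$ at $\eta=0$. Hence $\hat R$ increases with $\eta$. Since (16) also holds with any larger $\beta\le2$, a bound obtained from (19) at one $w_s$ holds for all larger $w_s$.

As $\eta\to0$, the tower has $\hat R\to\sqrt{\hat t/\pi}\,(2-\gamma_E-\ln\hat t)$, and the PBH value is larger. Eliminating $\hat t$ gives a floor for all continuous populations:

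$$
\mathcal T\ge0.457\,\frac{L^2}{2\pi X^2},\qquad L+\ln L=2-\gamma_E+\ln\big(\sqrt{8\pi}\,X^3\big). \tag{20}
$$

At large $X$, $L\sim3\ln X$. These populations therefore do not reduce to the $f^{-2}$ law of matter domination as $w_s\to0$.

### B. The high-frequency law

For every stasis population, and any $\theta'$ with $\theta<\theta'<\min(2\theta,1)$,

$$
\boxed{\ \mathcal T=\mathcal C^2E\,X^\alpha\left[1-b\,X^{-\theta}+O(X^{-\theta'})\right]\ }\qquad(X\to\infty). \tag{21}
$$

The coefficients are

$$
E=\left(\frac{p}{\bar\xi}\Lambda^2\right)^{1/(1+\eta)},\qquad
\Lambda=\frac{M_1(p/\lambda_0)^{1/2-\eta}}{(\frac12-\eta)\Sigma_\infty}, \tag{22}
$$

$$
b=\frac{2DK}{\beta^\theta}\frac{M_0}{M_1}\left(\frac{p\sqrt E}{\lambda_0}\right)^{\eta},\qquad
K=\frac{\sqrt\pi\,\Gamma(2-\frac\beta2)\,\Gamma(\frac{3+\beta}2)}{\Gamma(\frac{3-\beta}2)\,\Gamma(\frac{3\beta-1}2)}. \tag{23}
$$

To derive them, let $t_k$ and $u_s$ be the crossing time and the value of $u$ at crossing in the exact stasis solution. Put $U=u_s/u_\infty$. Appendix B shows, from (13), that

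$$
\mathcal T=\mathcal C^2U^2\left[1-2DK\,\delta(1/k)+O(k^{-\theta'})\right]. \tag{24}
$$

Equations (9) and (10) give

$$
U^{3/2}=\sqrt{p/\bar\xi}\;\Lambda\,(\lambda_0t_k/p)^{1/2-\eta},\qquad X^2=\frac{pU}{\lambda_0t_k}.
$$

The solution is $U^2=EX^\alpha$ and $\lambda_0t_k=p\sqrt E\,X^{-1-\beta}$. Crossing occurs at $\tau=\beta/k$, so $\delta(1/k)=\beta^{-\theta}(M_0/M_1)t_k^\eta$. Substitution in (24) yields (21)–(23).

For continuous populations, $\Lambda=p^{1/2-\eta}s_\eta/s_{1/2}$ and $1\le p/\bar\xi\le2p$. The function $\ln s_\eta$ is convex. Its slope at $\eta=\frac12$ is at most $\psi(\frac12)=-\gamma_E-2\ln2$. Using $p\ge\frac12$, we find

$$
E\ge(2e^{\gamma_E})^{\beta-1}.
$$

The inequality $\psi(\beta+\frac12)>\ln\beta$ gives $d\ln\mathcal C^2/d\beta>2(\ln2-1)$, and hence $\mathcal C^2\ge(4/e^2)^{\beta-1}$. Since $8e^{\gamma_E-2}>1$,

$$
\mathcal C^2E>1\qquad\text{for all }0<w_s<\tfrac13 . \tag{25}
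$$

**Note.** The enhancement is not built into the convention (9). For a single exponentially decaying species ($\eta=0$), formula (22) gives $0.84\le E\le1.14$, in agreement with the template.

### C. The consistency relation

The two asymptotes of a continuous spectrum fix the frequency $f_*$ at which they meet. They do not fix a step and $f_{\rm end}$ separately.

If $f_{\rm end}$ is a free parameter, any pair of asymptotes can be placed on the curve $\mathcal C^2(\alpha)$ by rescaling it. If $f_{\rm end}$ is tied to the longest lifetime, (25) shows that genuine stasis lies off the curve.

The offset also depends on the bottom of the tower. At $w_s=1/6$, a dense tower has $2.02\le E\le2.26$. The discrete tower with $\sigma=1$, $\gamma=7$ has the same $w_s$ and $\Sigma_\infty=\sqrt{\pi/\lambda_0}\,\zeta(\frac52)$, which gives $0.60\le E\le0.76$.

A test that needs no convention follows by writing (21) in terms of $f_*$:

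$$
\mathcal T=\Big(\frac f{f_*}\Big)^{\alpha}\Big[1-B\Big(\frac f{f_*}\Big)^{-\theta}+\dots\Big],\qquad
\boxed{\ \theta=1+\frac\alpha2\ },\qquad B=b\,(\mathcal C^2E)^{\theta/\alpha}. \tag{26}
$$

The exponent relation holds for every stasis population with $M_0\ne0$. It does not involve $r$, $T_{\rm end}$ or the decay law. For each type of continuous population, $B$ is positive and is itself a function of $\alpha$ alone. Table I gives the tower values.

| $w_s$ | $\alpha$ | $\theta$ | template $\mathcal C^2$ | $\mathcal C^2E$ | $B$ |
|---|---|---|---|---|---|
| $1/5$ | $-1/2$ | $3/4$ | 0.871 | 1.39–1.52 | 0.23–0.27 |
| $1/6$ | $-2/3$ | $2/3$ | 0.830 | 1.68–1.87 | 0.34–0.38 |
| $1/9$ | $-1$ | $1/2$ | 0.755 | 2.85–3.33 | 0.58–0.62 |
| $1/20$ | $-1.48$ | $0.26$ | 0.656 | 11.0–13.8 | 1.04–1.08 |

*Table I. High-frequency coefficients of a dense tower. The intervals are bounds that follow from $\frac12\le\bar\xi\le p$.*

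The curve $\mathcal C^2(\alpha)$ is shared by all constant-$w$ eras [2]. Relation (26) is not:

- A constant-$w$ fluid that ends suddenly has no early departure from its power law. One that decays at a constant rate departs at relative order $t\propto\tau^{1+\beta}$. In both cases Appendix B gives $B=0$.
- The same fluid with an admixture of ordinary dust departs at order $\tau^\theta$, but expands faster. The sign of $\delta$ is reversed, so $B<0$.

The second power law also biases a slope fit. To first order, the local slope is $\alpha+\theta bX^{-\theta}$. For a dense tower with $w_s=1/9$, this is about $-0.90$ at $X=30$, rather than $-1$.

## V. Detectability

We use Band III of [1], with $f_{\rm end}=10^{-2}$ Hz. We also take from [1] the baseline $h^2\Omega^{\rm(RD)}_{\rm GW}=6.8\times10^{-16}\,r$ and the BBO power-law sensitivity $4\times10^{-18}$, for four years at unit signal-to-noise.

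We require the tilted band to reach this level at $0.3$ Hz, the BBO reference frequency in [3]. Thus $X=30$ and $r_{\min}=5.9\times10^{-3}/\mathcal T$. Applied to the template, this gives $r_{\min}=0.037$ at $w_s=0.2$, which reproduces the threshold quoted in [1].

**Note.** A mode entering in radiation domination has $\Omega_{\rm GW}=rA_s/24$. The standard baseline [16] is therefore

$$
h^2\Omega^{\rm(RD)}_{\rm GW}=\frac{rA_s}{24}\,h^2\Omega_{r,0}\,\frac{g_*}{g_{*0}}\Big(\frac{g_{*s,0}}{g_{*s}}\Big)^{4/3}=1.41\times10^{-15}\,r .
$$

This is $2.07$ times the value used in [1]. The correction is not new, and we list its effect separately.

Table II evaluates (19) for a dense tower. At each listed $\hat t$ the PBH value of $\hat R$ is larger, so the bounds apply to PBHs too.

| $w_s$ | $\kappa_-$ | $\hat t$ | template $\mathcal T$ | $\mathcal T\ge$ | template $r_{\min}$ | $r_{\min}\le$ | $r_{\min}\le$ (standard baseline) |
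|---|---|---|---|---|---|---|---|
| 0.20 | 0.825 | $2.9\times10^{-4}$ | 0.159 | 0.226 | 0.037 | 0.026 | 0.013 |
| 0.18 | 0.794 | $2.5\times10^{-4}$ | 0.111 | 0.172 | 0.053 | 0.035 | 0.017 |
| 0.13 | 0.712 | $1.9\times10^{-4}$ | 0.0395 | 0.0848 | 0.15 | 0.070 | 0.034 |
| 0.05 | 0.562 | $1.1\times10^{-4}$ | 0.0043 | 0.0229 | 1.4 | 0.26 | 0.13 |
| $0^+$ | 0.457 | $8\times10^{-5}$ | 0.000625 | 0.0095 | 9.4 | 0.62 | 0.30 |

*Table II. Guaranteed BBO reach in Band III. Each bound also holds for all larger $w_s<1/3$.*

The gain over the template is at least $1.4$, $1.5$, $2.1$, $5.3$ and $15$ in the five rows. At $r=0.036$, BBO reaches every continuous population with $w_s\ge0.18$ using the baseline of [1]. With the standard baseline it reaches $w_s\ge0.13$, where the template would give about $0.16$.

The floor also shows when the whole canonical range is accessible. At $\hat t=5\times10^{-3}$ it gives $\mathcal T\ge0.079$ for $X\le6.4$, which meets the threshold at $r=0.036$ with the standard baseline. BBO then reaches every $w_s\in(0,1/3)$ provided $f_{\rm end}\ge0.047$ Hz, or $T_{\rm end}\gtrsim1.8\times10^6$ GeV. The template would require $f_{\rm end}\ge0.11$ Hz.

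## VI. Discussion and outlook

**The exit belongs to the signal.** The tilt $\alpha$ is universal, but the amplitude and the approach to the power law depend on the longest-lived states. A search for canonical stasis should use (21) together with the all-frequency bounds. In the stasis band, this replaces the step and the assumed transition width with quantities computed from the model.

**Scope.** The gains in Table II apply to dense towers and power-law PBH populations. A sparse tower can fall below the template, and should be treated with (18) and (22). For such a tower, (21) is reached only once many levels contribute. We have not treated vacuum-energy stasis or $w_s>1/3$. We have also assumed a constant $g_*$ during the exit, as in Bands I and III of [1]. The sensitivity criterion ignores astrophysical foregrounds.

**What can be measured.** Even the unsuppressed signal is only about thirteen times the BBO threshold. For BBO, the practical consequences are therefore the larger amplitude and the shifted slope. Measuring $\theta$ will need a substantially more sensitive instrument, and we give no forecast for it. Relation (26) separates stasis from the simple fluids of Sec. IV C. No test based on the tensor transfer function can exclude a model tuned to reproduce the same $a(t)$.

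## Appendix A: Proof of the crossing bounds

**Before crossing.** Define $y=k/\mathcal H$, $z=-h'/(kh)$ and $G=(1-\Omega/2)^{-1}\in[1,\beta]$. The mode equation $h''+2\mathcal Hh'+k^2h=0$ and (7) give

$$
\frac{dz}{dy}=G\,P(z),\qquad P(z)=1+z^2-\frac{2z}y,\qquad \frac{d\ln h}{dy}=-Gz .
$$

Since $a^2h'=-k^2\int_0^\tau a^2h\,d\tau$, we have $z\to0$ as $y\to0$.

For constant $G=\beta$ the solution is $z_\beta=J_{\nu+1}(\beta y)/J_\nu(\beta y)$. It increases on $0\le y\le1$, because

$$
\frac{J_{\nu+1}(x)}{J_\nu(x)}=\sum_n\frac{2x}{j_{\nu,n}^2-x^2},\qquad j_{\nu,1}\ge\pi>2 .
$$

Thus $P(z_\beta)>0$, and the difference $\Delta=z_\beta-z$ obeys

$$
\frac{d\Delta}{dy}\ge G\Big(z_\beta+z-\frac2y\Big)\Delta .
$$

If $\Delta$ were negative somewhere, it would be negative at all smaller $y$. Near $y=0$ the coefficient is negative, so $|\Delta|$ would grow as $y\to0$. This contradicts $\Delta\to0$, so $z\le z_\beta$. The same argument gives $z\ge z_1=1/y-\cot y$.

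At $y=1$, with $g=1-z$, it follows that

$$
h_\beta\le h\le\sin1,\qquad g_\beta\le g\le\cot1 . \tag{A1}
$$

The same comparison gives $g_\beta\ge g_2=0.544>0$.

**After crossing.** At the crossing time $\tau_k$,

$$
k\mu_k=u_kh,\qquad \mu'_k=kg\mu_k,\qquad V_k\le k^2\frac{\beta-1}\beta\le\frac{k^2}2 .
$$

We use the classical Sonin-type function [17]

$$
\mathcal E=\mu'^2+(k^2-V)\mu^2,\qquad d\mathcal E=-\mu^2\,dV\ge0,\qquad \mathcal E(\infty)=u_\infty^2\mathcal T .
$$

The ratio $\mathcal E/(k^2-V)$ has differential $\mu'^2\,dV/(k^2-V)^2\le0$. Hence $u_\infty^2\mathcal T\le u_k^2h^2(1+\beta g^2)$. With (A1), this is the upper bound in (16).

For the lower bound, let $\tau_*$ be the first later time at which $\mu$ returns to $\mu_k$. It exists because $k^2-V\ge k^2/2$. On $[\tau_k,\tau_*]$ we have $\mu\ge\mu_k$, so

$$
u_\infty^2\mathcal T\ge\mathcal E(\tau_k)+\mu_k^2(V_k-V_*)=u_k^2h^2\Big(1+g^2-\frac{V_*}{k^2}\Big). \tag{A2}
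$$

On the same interval, $\mu''+k^2\mu=V\mu\ge0$. With $\phi=k(\tau-\tau_k)\le\pi$, this implies $\mu\ge\mu_k(\cos\phi+g\sin\phi)$. The right side exceeds $\mu_k$ for $0<\phi<2\arctan g$, so $\phi_*\ge2\arctan g$.

By (7), $k/\mathcal H_*\ge1+\phi_*/\beta$, and therefore

$$
\frac{V_*}{k^2}\le\frac{\beta(\beta-1)}{(\beta+2\arctan g)^2}.
$$

After inserting this in (A2), the right side increases with both $h$ and $g$. Equation (A1) then gives the lower bound in (16).

## Appendix B: The high-frequency expansion

Write $V=\beta(\beta-1)/\tau^2+q$. By (13), the leading part of $q$ is

$$
q_1\tau^{\theta-2}\equiv-\theta(1+\beta)D\,\frac{\delta(\tau)}{\tau^2}.
$$

Equation (7) gives $0\le V\le2/\tau^2$, which controls large $\tau$. Hence, for all $\tau$ and some constant $C$,

$$
|q|\le C\tau^{\theta-2},\qquad |q-q_1\tau^{\theta-2}|\le C\tau^{\theta'-2}. \tag{B1}
$$

We use the standard Volterra equation for the regular solution of a perturbed Bessel problem [18]. Put $x=k\tau$ and $\hat q(x)=k^{-2}q(x/k)$. Define $j=\sqrt{\pi x/2}\,J_\nu$ and $n=-\sqrt{\pi x/2}\,Y_\nu$, so that $j'n-jn'=1$.

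Since $a/a_s\to1$ and $h\to1$ at early times, the mode is $\mu=(\mathcal Cu_s/k)\,\hat\mu$, with

$$
\hat\mu(x)=j(x)+\int_0^x\big[j(x)n(s)-n(x)j(s)\big]\hat q(s)\hat\mu(s)\,ds .
$$

Let $\ell(x)=\min(x,1)$. Then $|j|\le C\ell^\beta$ and $|n|\le C\ell^{1-\beta}$. In the norm $\sup|\hat\mu|/\ell^\beta$, the integral operator is bounded by $C\int_0^\infty\ell\,|\hat q|\,dx$. By (B1) this is $O(k^{-\theta})$; the integral converges because $0<\theta<1$. Thus $\hat\mu=j+O(k^{-\theta})$ in this norm.

At large $x$, $j$ and $n$ are waves of unit amplitude in quadrature. The squared amplitude of $\hat\mu$ is therefore

$$
\Big(1+\int_0^\infty n\hat q\hat\mu\,dx\Big)^2+\Big(\int_0^\infty j\hat q\hat\mu\,dx\Big)^2
=1+2q_1k^{-\theta}\int_0^\infty x^{\theta-2}jn\,dx+O(k^{-\theta'}). \tag{B2}
$$

To evaluate the integral, we use the Weber–Schafheitlin formula [19, Eq. 10.22.57]. For $0<c<m+m'+1$,

$$
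\int_0^\infty\frac{J_mJ_{m'}}{x^{c}}\,dx=
\frac{2^{-c}\,\Gamma(c)\,\Gamma(\frac{m+m'-c+1}2)}
{\Gamma(\frac{c+m-m'+1}2)\,\Gamma(\frac{c-m+m'+1}2)\,\Gamma(\frac{c+m+m'+1}2)} .
$$

Take $c=1-\theta$ and $Y_\nu=(J_\nu\cos\pi\nu-J_{-\nu})/\sin\pi\nu$. The reflection and duplication formulas give

$$
\int_0^\infty x^{\theta-2}jn\,dx=\frac\pi2\cot\frac{\pi\theta}2\int_0^\infty x^{\theta-1}J_\nu^2\,dx
=\frac{\sqrt\pi\,\Gamma(\frac\theta2)\,\Gamma(\nu+\frac\theta2)}{4\,\Gamma(\frac{1+\theta}2)\,\Gamma(1+\nu-\frac\theta2)} .
$$

The case $\nu=1$ follows by continuity. With $\theta=2-\beta$, the result equals $K/[\theta(1+\beta)]$. Equations (8) and (B2) then give (24).

If the background departs from its power law only at order $\tau$ or higher, (B1) holds with $q_1=0$. The $k^{-\theta}$ term is then absent, as used in Sec. IV C.
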